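\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\disc}{{\rm disc}}

\begin{document}
\small

\title{\bf Signed sums of log-concave random vectors in an arbitrary norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize\noindent Let $X_1,\ldots,X_s$ be independent copies of a symmetric log-concave random vector in $\R^n$, and let $\|\cdot\|$ be any norm. We prove that the minimum of $\|\pm X_1\pm\cdots\pm X_s\|$ over all choices of signs is typically of the order of the $2^{-s}$-quantile of $\|X_1+\cdots+X_s\|$. The constants are absolute, and no relation between $n$ and $s$ is assumed. This determines the order of the randomized vector balancing parameter of Chasapis, Giannopoulos and Skarmogiannis for every pair of symmetric convex bodies. In particular, $s\gr n$ random points of any symmetric convex body have a smallest signed sum of order $\sqrt{s}\,2^{-s/n}$ in the norm of that body.
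\end{abstract}

\section{Introduction}

Let $K$ be a centrally symmetric convex body in $\R^n$ and let $\mu$ be a probability measure on $\R^n$ with an even log-concave density. Given independent random vectors $X_1,X_2,\ldots$ with law $\mu$, we study the random variable
\[
\disc_s(\mu,K)=\min_{\epsilon\in E_2^s}\Big\|\sum_{j=1}^s\epsilon_jX_j\Big\|_K,\qquad E_2^s=\{-1,1\}^s.
\]
When $\mu$ is the uniform measure on a symmetric convex body $Q$, its $(1-\delta)$-quantile is the parameter $\beta^{(R)}_{\delta,s}(Q,K)$ introduced by Chasapis, Giannopoulos and Skarmogiannis in \cite{CGS}. They asked how far the worst-case bound $2n$ of B\'ar\'any and Grinberg \cite{BG}, valid for arbitrary points of $K$, can be lowered when the points are random. They proved that
\[
\beta^{(R)}_{\delta,n}(K,K)\ls C\log(2/\delta)\,L_K\,n^{3/4}\,\sqrt nM(K_{\rm iso}),
\]
where $L_K$ is the isotropic constant of $K$ and $M(K_{\rm iso})$ is the spherical mean of the norm of an isotropic image of $K$. Their argument estimates the norm of a typical signed sum. By a theorem of Gluskin and V.~Milman \cite{GM}, this is at least $c\sqrt s$ when $Q=K$. The best signed sum can be exponentially smaller.

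There is one obvious obstruction to balancing. Write $S_m=X_1+\cdots+X_m$ and define $r_s(\mu,K)$ by
\begin{equation}\label{eq:threshold}
\PP\big(\|S_s\|_K\ls r_s(\mu,K)\big)=2^{-s}.
\end{equation}
All $2^s$ signed sums have the law of $S_s$, so $r_s(\mu,K)$ is the radius at which the expected number of balanced sums equals one. The minimum is unlikely to lie far below this radius. The question is whether anything else stands in the way.

This has been answered for particular norms and distributions. Karmarkar, Karp, Lueker and Odlyzko \cite{KKLO} found the order $\sqrt s\,2^{-s}$ on the line, and Costello \cite{Cos} treated every fixed dimension. Turner, Meka and Rigollet \cite{TMR} obtained the order $\sqrt s\,2^{-s/n}$ for the $\ell_\infty$-norm and Gaussian vectors when $n=o(s)$, and for more general independent coordinates when $n=O(s/\log s)$. For $s$ proportional to $n$ the same problem is the symmetric binary perceptron \cite{APZ,PX,ALS}. Gaussian matrices in the operator norm are studied in \cite{KOWZ,Mai}. These works rely on a fixed dimension, on independent coordinates, or on explicit Gaussian computations.

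For general bodies the strongest result that we know is due to Brazitikos \cite[Theorem~5.4]{Bra}, and builds on the solution of the Koml\'os problem by Guo, Fang and Lu \cite{GFL}: if $K$ is isotropic, then any family of Euclidean unit vectors has a signed sum in $CK$. It follows that $\beta^{(R)}_{\delta,n}(K,K)\ls C(\delta)\sqrt n$. Being a worst-case estimate, it does not improve as $s$ grows.

Our main result shows that the first moment is the only obstruction, for all $\mu$, $K$, $n$ and $s$.

\begin{theorem}\label{th:main}
Let $n,s\gr1$, let $\mu$ be a probability measure on $\R^n$ with an even log-concave density, and let $K$ be a centrally symmetric convex body in $\R^n$. For every $\delta\in(0,1)$,
\[
c\,\delta\,r_s(\mu,K)\ls\disc_s(\mu,K)\ls C(\delta)\,r_s(\mu,K)
\]
with probability at least $1-\delta$, where $C(\delta)=\exp(C/\delta^3)$ and $c,C>0$ are absolute constants. In particular, the median of $\disc_s(\mu,K)$ is equivalent to $r_s(\mu,K)$ up to absolute constants.
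\end{theorem}

The upper bound comes from a statement which also counts the balanced sums.

\begin{theorem}\label{th:count}
Let $\mu$ and $K$ be as above and assume that $\PP(S_s\in K)\gr2^{-s}$. For every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\Big|\Big\{\epsilon\in E_2^s:\sum_{j=1}^s\epsilon_jX_j\in C(\delta)K\Big\}\Big|\gr 2^{s-4}\,\PP(S_s\in K).
\]
\end{theorem}

For random points of $K$ itself and $s\gr n$, the answer turns out not to depend on the shape of $K$.

\begin{theorem}\label{th:universal}
For every centrally symmetric convex body $K$ in $\R^n$, every $s\gr n$ and every $\delta\in(0,1/2]$,
\[
c\,\sqrt s\,2^{-s/n}\ls\beta^{(R)}_{\delta,s}(K,K)\ls C(\delta)\sqrt s\,2^{-s/n}.
\]
More generally, if $\mu$ and $K$ are both isotropic, then $r_s(\mu,K)\approx\sqrt s\,2^{-s/n}$ for all $s\gr n$.
\end{theorem}

As in \cite{KKLO,Cos,TMR}, we use the second moment method. The difficulty is that the second moment has to be computed up to a bounded factor, although the probabilities involved are as small as $2^{-s}$ and the dimension may be arbitrarily large compared with $s$. In this range $S_s$ need not resemble a Gaussian vector, and we make no Gaussian approximation.

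In Section~3 we show that the growth of $t\mapsto\PP(S_s\in tK)$ cannot accelerate. After a bounded dilation of $K$ it is polynomial, with an exponent $d$ much smaller than $s$, and from then on $d$ takes the place of the dimension. In Section~4 we prove that convolution with $m$ copies of $\mu$ reduces the Hessian of a convex potential with small Lipschitz constant to $O(1/m)$. In Section~5 we expand a weighted count of the balanced sums in its Efron--Stein components. Those of low degree are controlled by the Hessian estimate, and those of high degree by convexity alone. Section~6 contains the applications. The one deep input in Theorems~\ref{th:main} and~\ref{th:count} is the recent solution of the Kannan--Lov\'asz--Simonovits conjecture.

\section{Background information and preliminary observations}

We write $|\cdot|$ for the Euclidean norm, and also for the Hilbert--Schmidt norm of a tensor. The letters $c,C$ stand for absolute positive constants that may differ at each occurrence, and $a\approx b$ means $cb\ls a\ls Cb$. A measure is isotropic if it is centered and has identity covariance. A convex body $K$ is isotropic if it has volume $1$, is centered, and has covariance $L_K^2I_n$. The law of $S_m$ is denoted by $\mu_m$. The book \cite{BGVV} covers the standard facts that we use.

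By Pr\'ekopa's theorem, marginals and convolutions of log-concave functions are log-concave. An even log-concave function is maximal at the origin. Hence $\E h(x+S_m)\ls\E h(S_m)$ for every even log-concave $h$ and every $x$, which is Anderson's inequality. Olkin and Tong \cite{OT} proved that, for every symmetric convex set $A$, the function ${\bf t}\mapsto\PP(\sum t_jX_j\in A)$ is Schur-concave on $\R_+^m$. In particular, $\PP(S_m/m\in A)$ increases with $m$. Integrating over level sets we obtain the following.

\begin{lemma}\label{lem:OT}
If $h\gr0$ is even and log-concave, and $1\ls k\ls m$, then
\[
\E h(S_m)\ls\E h(S_k)\ls\E h\big(\tfrac kmS_m\big).
\]
\end{lemma}

Lata\l a's small ball inequality \cite{Lat} states that a log-concave probability measure $\nu$ and a symmetric convex body $K$ with $\nu(K)\ls1/2$ satisfy
\begin{equation}\label{eq:latala}
\nu(tK)\ls Ct\,\nu(K),\qquad 0<t\ls1.
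\end{equation}
The mean and the median of a norm are comparable under $\nu$, by Borell's lemma. Therefore, for every symmetric convex body $K$,
\begin{equation}\label{eq:mean}
\int\|x\|_K\,d\nu(x)\ls C/\nu(K).
\end{equation}

The next theorem was proved by Bizeul, Klartag and Lehec \cite{BKL}, using a criterion of Song and Zhang; see also \cite{BK}.

\begin{theorem}[KLS theorem]\label{th:KLS}
There is an absolute constant $C_P\gr1$ such that every log-concave probability measure $\nu$ on $\R^n$ and every locally Lipschitz $h\in L_2(\nu)$ satisfy
\[
\Var_\nu h\ls C_P\,\|{\rm Cov}(\nu)\|_{\rm op}\int|\nabla h|^2d\nu.
\]
\end{theorem}

A Poincar\'e inequality implies the modified logarithmic Sobolev inequality of Bobkov and Ledoux \cite[Theorem~3.1]{BL}, and the latter tensorizes. Thus, if $\mu$ is isotropic and $\psi:\R^n\to\R$ is $C_P^{-1/2}$-Lipschitz, then
\begin{equation}\label{eq:BL}
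{\rm Ent}\big(e^{\psi(S_j)}\big)\ls Cj\;\E\big(|\nabla\psi(S_j)|^2e^{\psi(S_j)}\big),\qquad j\gr1.
\end{equation}

We also need the Efron--Stein decomposition \cite{ES}. On square integrable, scalar or vector valued functions of $X_1,\ldots,X_N$, let $E_j$ be integration with respect to $X_j$ and let $P_j$ be averaging over the sign of $X_j$. Set
\[
D_j=I-E_j,\qquad D_j^+=P_j-E_j.
\]
All of these are orthogonal projections, operators with different indices commute, and the range of $D_j^+$ is contained in that of $D_j$. If $F$ is invariant under permutations of its arguments, then for $j\ls N$,
\begin{equation}\label{eq:ES}
\|E_{j+1}\cdots E_NF\|_{L_2}^2=\sum_{b=0}^j\binom jb\|D_1\cdots D_bE_{b+1}\cdots E_NF\|_{L_2}^2.
\end{equation}

We end with two inequalities in one variable. Let $\mu$ be isotropic and let $h$ be a Lipschitz function, possibly vector valued. Apply Theorem~\ref{th:KLS} to each coordinate of $h(x)-\langle\E\nabla h(X_1),x\rangle$. The linear term is odd, and its $L_2$-norm equals $|\E\nabla h(X_1)|$. It follows that
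\begin{equation}\label{eq:one-slot}
\|D_1^+h\|_{L_2}^2\ls C_P\|D_1\nabla h\|_{L_2}^2,\qquad
|E_1\nabla h|^2\ls2\|D_1h\|_{L_2}^2+2C_P\|D_1\nabla h\|_{L_2}^2.
\end{equation}
The second inequality is a dual form of the Stein kernel estimate of Courtade, Fathi and Pananjady \cite{CFP}.

\section{Small ball probabilities and a proof of the lower bound}

The lower bound in Theorem~\ref{th:main} is immediate. By the union bound, \eqref{eq:threshold} and \eqref{eq:latala},
\begin{equation}\label{eq:lower}
\PP\big(\disc_s(\mu,K)\ls t\,r_s(\mu,K)\big)\ls2^s\mu_s\big(t\,r_s(\mu,K)K\big)\ls Ct,\qquad0<t\ls1.
\end{equation}

For the upper bound we must know how $\mu_s(tK)$ grows with $t$. For the Gaussian measure, the doubling ratio of $tK$ decreases with $t$ by the B-theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}. A rough version of this property is enough for us, and it has an elementary proof.

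\begin{lemma}\label{lem:growth}
Let $\nu$ be a probability measure on $\R^n$ with an even log-concave density, and let $K$ be a centrally symmetric convex body. For every integer $j\gr0$,
\[
\frac{\nu(2^{j+1}K)}{\nu(2^jK)}\ls\Big(\frac{\nu(16K)}{\nu(K)}\Big)^5.
\]
\end{lemma}

\begin{proof}
Fix $\lambda\gr1$, let $\pi$ be the measure $\nu$ conditioned on $8\lambda K$, and put $h(x)=\nu(x+\lambda K)$. The set $x/\lambda+2K$ contains $\frac1\lambda(x+\lambda K)+(1-\frac1\lambda)K$. Since $h(x)\ls h(0)$ and $h(0)\gr\nu(K)$, log-concavity gives
\[
\nu(x/\lambda+2K)\gr h(x)^{1/\lambda}\nu(K)^{1-1/\lambda}\gr\frac{h(x)}{\nu(\lambda K)}\,\nu(K).
\]
We integrate with respect to $\pi$. By Fubini's theorem and Anderson's inequality,
\[
\int\nu(x/\lambda+2K)\,d\pi(x)=\int_{10K}\pi(\lambda y+2\lambda K)\,d\nu(y)\ls\nu(10K)\,\frac{\nu(2\lambda K)}{\nu(8\lambda K)}.
\]
By Lemma~\ref{lem:OT} for the measure $\pi$, with $k=1$ and $m=2$,
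\[
\int h\,d\pi\gr\nu(8\lambda K)\,(\pi*\pi)(\lambda K)\gr\nu(8\lambda K)\,\pi(\lambda K/2)=\nu(\lambda K/2).
\]
Therefore
\[
\frac{\nu(8\lambda K)}{\nu(2\lambda K)}\ls\frac{\nu(10K)}{\nu(K)}\cdot\frac{\nu(\lambda K)}{\nu(\lambda K/2)}.
\]
Let $a_j=\log\big(\nu(2^{j+1}K)/\nu(2^jK)\big)\gr0$ and $A=a_0+a_1+a_2+a_3$. The choice $\lambda=2^{j-2}$ shows that $a_j+a_{j-1}\ls A+a_{j-3}$ for $j\gr3$. Then $u_j=3a_j+5a_{j-1}+4a_{j-2}$ satisfies $u_2\ls5A$ and
\[
u_j\ls3A+2a_{j-1}+4a_{j-2}+3a_{j-3}\ls3A+\tfrac45u_{j-1},\qquad j\gr3.
\]
Hence $u_j\ls15A$ for all $j\gr2$, and so $a_j\ls5A$ for all $j\gr0$.
\end{proof}

Until the end of Section~5.2 we assume that $\mu$ is isotropic, that $\eta>0$ is smaller than a suitable absolute constant, and that $K$ and $d$ satisfy
\begin{equation}\label{eq:H}
1\ls d\ls\eta^3s,\qquad\mu_s(\lambda K)\ls(2\lambda)^d\mu_s(K)\quad\hbox{for all }\lambda\gr1.
\end{equation}
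Note that this forces $s\gr\eta^{-3}$, so $s$ is large. In Section~5.3 we shall see that a bounded dilation of $K$ always achieves \eqref{eq:H}. We set
\[
f(x)=e^{-d\|x\|_K},\qquad f_k(x)=\E f(x+S_k),\qquad\Lambda_k(\lambda)=\E f(S_k)^\lambda,\qquad p=f_s(0),\qquad\omega=\mu_s(K).
\]

\begin{lemma}\label{lem:apriori}
For $1\ls k\ls s$ we have
\begin{equation}\label{eq:apriori}
\Lambda_k(\lambda)\gr e^{-\lambda d}\omega\quad(\lambda>0),\qquad\Lambda_k(\lambda)\ls\Big(\frac{8s}{\lambda k}\Big)^d\omega\quad(0<\lambda\ls1).
\end{equation}
Moreover, $f_{s-j}(0)\ls e^{Cdj/s}p$ for $0\ls j\ls s/2$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:OT} gives $\Lambda_s(\lambda)\ls\Lambda_k(\lambda)\ls\Lambda_s(\lambda k/s)$. Clearly $\Lambda_s(\lambda)\gr e^{-\lambda d}\omega$. For $\lambda\ls1$ we use \eqref{eq:H} and the inequality $(1+t/d)^d\ls2^de^{t/2}$ to get
\[
\Lambda_s(\lambda)=\int_0^\infty e^{-t}\mu_s\Big(\frac t{\lambda d}K\Big)dt\ls\omega\Big(\frac2\lambda\Big)^d\int_0^\infty e^{-t}\Big(1+\frac td\Big)^ddt\ls\omega\Big(\frac8\lambda\Big)^d.
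\]
This proves \eqref{eq:apriori}. Finally, by H\"older's inequality,
\[
f_{s-j}(0)\ls\Lambda_s(1-j/s)\ls\Lambda_s(1)\big(\Lambda_s(1/2)/\Lambda_s(1)\big)^{2j/s}\ls e^{Cdj/s}p.\qedhere
\]
\end{proof}

\section{Smoothing by log-concave sums}

The function $f$ may vary on a scale that is exponentially small in $s$. We show that averaging over half of the summands brings it very close to a function that varies slowly. Put
\[
m=\lfloor s/2\rfloor,\qquad N=s-m,\qquad W=-\log\big(f_m/f_m(0)\big).
\]
The function $W$ is even, convex and continuously differentiable, and $W(0)=0$.

\subsection{The gradient}

\begin{lemma}\label{lem:gradient}
There is an absolute constant $\tau_0>0$ with the following property. If $\tau\ls\tau_0$, $d\ls\tau s$ and $W(x)\ls\tau s$, then $|\nabla W(x)|\ls C\sqrt\tau$.
\end{lemma}

\begin{proof}
Let $\nu$ be the probability measure under which $(X_1,\ldots,X_m)$ has density $f(x+S_m)/f_m(x)$ with respect to $\mu^{\otimes m}$. It is exchangeable. The law $\nu_1$ of $X_1$ under $\nu$ is $e^{-\phi}\mu$, where
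\[
\phi(y)=-\log\big(f_{m-1}(x+y)/f_m(x)\big)
\]
is convex. Let $q=\lfloor m/2\rfloor$. By \eqref{eq:apriori}, the density of $(X_1,\ldots,X_q)$ under $\nu$ is at most $f_{m-q}(0)/f_m(x)\ls e^{W(x)+Cd}$. Relative entropy with respect to a product measure is superadditive, so
\begin{equation}\label{eq:entropy}
-\E_\nu\phi(X_1)=H(\nu_1|\mu)\ls(W(x)+Cd)/q\ls C\tau.
\end{equation}
The inequalities of Jensen and Anderson, together with \eqref{eq:apriori}, give
\[
\E_\nu\big(d\,\|x+S_m\|_K\big)\ls2\log\E_\nu f(x+S_m)^{-1/2}\ls2\log\frac{\Lambda_m(1/2)}{f_m(x)}\ls C\tau s.
\]
Let $\xi$ be the gradient of $d\,\|\cdot\|_K$ at the point $x+S_m$, which exists almost surely. Differentiating under the integral we find that $u:=\nabla W(x)=\E_\nu\xi$ and $\nabla\phi(X_1)=\E_\nu(\xi\,|\,X_1)$. Also, $\langle\xi,x+S_m\rangle=d\,\|x+S_m\|_K$ by homogeneity, and $\langle u,x\rangle\gr0$ because $W$ is even and convex. By exchangeability,
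\[
\E_\nu\langle\nabla\phi(X_1),X_1\rangle=\frac1m\E_\nu\langle\xi,S_m\rangle=\frac1m\Big(\E_\nu\big(d\,\|x+S_m\|_K\big)-\langle u,x\rangle\Big)\ls C\tau.
\]
Averaging the inequality $\phi(y)\gr\phi(X_1)+\langle\nabla\phi(X_1),y-X_1\rangle$ with respect to $\nu$, we get
\[
\phi(y)\gr\langle u,y\rangle-C\tau,\qquad y\in\R^n.
\]
The one-dimensional marginals of $\mu$ have densities bounded by $1$. Hence the half-space $\{y:\langle u,y\rangle\gr|u|^2/(4|u|)\}=\{y:\langle u,y\rangle\gr|u|/4\}$ has measure at least $1/4$ whenever $u\ne0$. From \eqref{eq:entropy} and Pinsker's inequality,
\[
\tfrac14\big(1-e^{C\tau-|u|/4}\big)\ls\int(1-e^{-\phi})_+\,d\mu\ls C\sqrt\tau.
\]
For small $\tau$ this implies $|u|\ls C\sqrt\tau$.
\end{proof}

\subsection{The Hessian}

The next lemma was suggested by the construction of Brazitikos \cite[Theorem~5.1]{Bra}, who obtains a dimension-free bound on the Fisher information of a geometrically weighted sum of copies of $\mu$. Our weights are equal, and we smooth a convex potential instead of a density.

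\begin{lemma}\label{lem:hessian}
There are absolute constants $c_0,c_1\in(0,1/2)$ with the following property. Let $V:\R^n\to[0,\infty)$ be convex and $c_0$-Lipschitz, and assume that $\nabla V$ is $\kappa$-Lipschitz. Then
\[
V_1(x)=-\log\E e^{-V(x+X_1)}
\]
has the same properties, with $\kappa$ replaced by $\kappa-c_1\min\{\kappa,\kappa^2\}$.
\end{lemma}

\begin{proof}
It is clear that $V_1$ is nonnegative, convex and $c_0$-Lipschitz. It is twice differentiable because $\mu$ has a density. Fix $x$ and let $\nu=\rho\mu$ be the probability measure with $\rho$ proportional to $e^{-V(x+\cdot)}$. Theorem~\ref{th:KLS} gives $\Var_\mu\rho\ls C_Pc_0^2\int\rho^2d\mu$, and hence $\Var_\mu\rho\ls2C_Pc_0^2$ if $c_0$ is small. Linear functionals of norm one have bounded fourth moments under $\mu$. So the Cauchy--Schwarz inequality shows that, for small $c_0$,
\[
\tfrac12I_n\preceq{\rm Cov}(\nu)\preceq2I_n.
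\]
The measure $\nu$ is log-concave, and therefore its Poincar\'e constant is at most $2C_P$.

Let $v$ be a unit vector. Set $h=\partial_vV(x+\cdot)$, $a=\E_\nu\nabla h$ and $\alpha=\langle a,v\rangle\in[0,\kappa]$. Then
\[
\partial_v^2V_1(x)=\alpha-\Var_\nu h.
\]
The Poincar\'e inequality for $h-\langle a,\cdot\rangle$ gives
\[
\tfrac12|a|^2\ls\Var_\nu\langle a,\cdot\rangle\ls2\Var_\nu h+4C_P\big(\E_\nu|\nabla h|^2-|a|^2\big).
\]
Thus $|a|^2\ls\Var_\nu h+\theta\,\E_\nu|\nabla h|^2$, where $\theta=8C_P/(1+8C_P)<1$. Since $0\preceq\nabla^2V\preceq\kappa I_n$ almost everywhere, we have $\E_\nu|\nabla h|^2\ls\kappa\alpha$. Consequently,
\[
\Var_\nu h\gr\alpha(\alpha-\theta\kappa).
\]
Put $c_1=(1-\theta)/4$. If $\alpha\ls(1+\theta)\kappa/2$, then $\partial_v^2V_1(x)\ls\alpha\ls\kappa-c_1\kappa$. Otherwise $\Var_\nu h\gr c_1\kappa^2$, and $\partial_v^2V_1(x)\ls\kappa-c_1\kappa^2$.
\end{proof}

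\subsection{A correlation estimate}

We may assume that $2c_0\ls C_P^{-1/2}$. Fix an absolute constant $\tau\ls\min\{\tau_0,c_1/16\}$ so small that the bound in Lemma~\ref{lem:gradient} is at most $c_0$. From now on $\eta$ is small compared with $\tau$.

\begin{proposition}\label{prop:smooth}
There is a continuously differentiable $1$-Lipschitz function $g:\R^n\to(0,1]$ with
\begin{equation}\label{eq:approx}
\sup|g-f_m/f_m(0)|\ls2e^{-\tau s},
\end{equation}
such that the functions $g_i(x)=\E g(x+S_i)$ satisfy $g_N(0)\ls2p/f_m(0)$ and
\begin{equation}\label{eq:corr}
\E\,g_{N-j}(S_j)^2\ls\exp\big(Cdj^2/s^2\big)\,g_N(0)^2,\qquad1\ls j\ls N/2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\widetilde W$ be the supremum of the tangent planes of $W$ at the points of $\{W\ls\tau s\}$. It is even and convex, and it is $c_0$-Lipschitz by Lemma~\ref{lem:gradient}. It coincides with $W$ on $\{W\ls\tau s\}$, and outside this set both functions are at least $\tau s$. Let $\kappa_0=e^{\tau s}$ and consider the Moreau envelope
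\[
V(x)=\inf_y\big(\widetilde W(y)+\kappa_0|x-y|^2/2\big).
\]
It is nonnegative, even, convex and $c_0$-Lipschitz. Its gradient is $\kappa_0$-Lipschitz, and $0\ls\widetilde W-V\ls1/\kappa_0$. Thus $g=e^{-V}$ satisfies \eqref{eq:approx}.

For $0\ls i\ls N$ we have $f_{m+i}(0)/f_m(0)\gr e^{-Cd}$ by \eqref{eq:apriori}. So \eqref{eq:approx} shows that $g_i(0)$ equals $f_{m+i}(0)/f_m(0)$ up to a relative error of at most $2e^{Cd-\tau s}\ls1/s$. This gives the bound for $g_N(0)$. Combined with the last assertion of Lemma~\ref{lem:apriori}, it also gives
\begin{equation}\label{eq:ratio}
\log\big(g_{N-j}(0)/g_N(0)\big)\ls Cdj/s,\qquad1\ls j\ls N/2.
\end{equation}

By Lemma~\ref{lem:hessian}, the gradient of $-\log g_i$ is $\kappa_i$-Lipschitz, where $\kappa_{i+1}=\kappa_i-c_1\min\{\kappa_i,\kappa_i^2\}$. This sequence falls to $1$ or below within $\lceil\tau s/c_1\rceil\ls s/8$ steps. After that, $1/\kappa_i$ increases by at least $c_1$ at each step. Hence $\kappa_i\ls C/s$ for $i\gr N/2$.

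Fix $1\ls j\ls N/2$ and let $U=-\log(g_{N-j}/g_{N-j}(0))$. This is a nonnegative function with a $(C/s)$-Lipschitz gradient, so $|\nabla U|^2\ls CU/s$. The function $\Phi(\lambda)=\log\E e^{-\lambda U(S_j)}$ is convex and decreasing, with $\Phi(0)=0$. For $1\ls\lambda\ls2$, \eqref{eq:BL} gives
\[
\Big(\frac{\Phi(\lambda)}\lambda\Big)'=\frac{{\rm Ent}(e^{-\lambda U(S_j)})}{\lambda^2\,\E e^{-\lambda U(S_j)}}\ls\frac{Cj}s\,|\Phi'(\lambda)|\ls\frac{Cj}s\,|\Phi(1)|.
\]
Now $|\Phi(1)|$ is the left-hand side of \eqref{eq:ratio}. Integrating from $1$ to $2$ we obtain $\Phi(2)-2\Phi(1)\ls Cdj^2/s^2$, which is \eqref{eq:corr}.
\end{proof}

\section{Upper bounds}

For $\epsilon\in E_2^s$ write $S_\epsilon=\sum_{j=1}^s\epsilon_jX_j$, and let
\[
Z=2^{-s}\sum_{\epsilon\in E_2^s}f(S_\epsilon)=P_1\cdots P_sf(S_s).
\]
Then $\E Z=p$. Since $P_j=E_j+D_j^+$, orthogonality gives
\begin{equation}\label{eq:variance}
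\Var Z=\sum_{r=1}^s\binom srx_r,\qquad x_r=\|D_1^+\cdots D_r^+E_{r+1}\cdots E_sf(S_s)\|_{L_2}^2.
\end{equation}
We split this sum at $r=\eta^2s$.

\subsection{Components of low degree}

\begin{proposition}\label{prop:low}
Under \eqref{eq:H} we have $\displaystyle\sum_{1\ls r\ls\eta^2s}\binom srx_r\ls C\eta\,p^2$.
\end{proposition}

\begin{proof}
Let $g$ be the function of Proposition~\ref{prop:smooth}. For $a+b\ls N$ define
\[
y(a,b)=\|D_1^+\cdots D_a^+D_{a+1}\cdots D_{a+b}E_{a+b+1}\cdots E_N\,g(S_N)\|_{L_2}^2,
\]
and define $z(a,b)$ in the same way with $\nabla g$ in place of $g$. In the definition of $x_r$ we may integrate out the last $m$ vectors first, which replaces $f(S_s)$ by $f_m(S_N)$. So \eqref{eq:approx} gives
\begin{equation}\label{eq:x-y}
x_r\ls2f_m(0)^2\big(y(r,0)+4e^{-2\tau s}\big),\qquad r\ls N.
\end{equation}

Let $B=\lceil\eta s\rceil$ and $1\ls b\ls B$. The integer $j=\lceil\frac1{10}\sqrt{bs/\eta}\,\rceil$ satisfies $b\ls j\ls N/2$ and $dj^2/s^2\ls b$. By \eqref{eq:ES} and \eqref{eq:corr}, $\binom jby(0,b)\ls e^{Cb}g_N(0)^2$. Therefore
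\begin{equation}\label{eq:level}
y(0,b)\ls(C\eta b/s)^{b/2}g_N(0)^2,\qquad1\ls b\ls B.
\end{equation}

Next we show that one factor $D_j^+$ is worth two factors $D_j$. The gradient of $g(S_N)$ with respect to any $X_j$ is $\nabla g(S_N)$, and differentiation in $X_j$ commutes with the operators that act on the other variables. Applying \eqref{eq:one-slot} in a single variable, we get
\[
y(a,b)\ls C_P\,z(a-1,b+1)\quad(a\gr1),\qquad z(a,b)\ls2y(a,b+1)+2C_P\,z(a,b+1)\quad(a+b<N).
\]
Let $1\ls r\ls\eta^2s$. Start from $y(r,0)$ and apply these two inequalities repeatedly. We stop at every term of the form $y(0,b)$, and at every term whose indices add up to $B$.

The first inequality lowers $a$ by one and preserves $a+b$. The second preserves $a$ and raises $a+b$ by one. A branch that ends at $y(0,b)$ therefore has exactly $b$ steps. On such a branch each of the $r$ uses of the first inequality is followed by a use of the second, so $b\gr2r$. Every other branch has at most $B$ steps, and ends at a term bounded by $y(0,B)$ or $z(0,B)$. By \eqref{eq:ES},
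\[
\binom NB\big(y(0,B)+z(0,B)\big)\ls\E\big(g(S_N)^2+|\nabla g(S_N)|^2\big)\ls2.
\]
Each step produces at most two terms, with coefficients at most $2C_P$. Hence
\[
y(r,0)\ls\sum_{b=2r}^B(4C_P)^b\,y(0,b)+2(4C_P)^B\binom NB^{-1}\ls(C\eta r/s)^rg_N(0)^2+(C\eta)^{\eta s}.
\]
In the last step we used \eqref{eq:level}; for small $\eta$ each of the resulting terms is at most half of the preceding one.

We insert this into \eqref{eq:x-y}. Recall that $f_m(0)g_N(0)\ls2p$ and $f_m(0)\ls e^{Cd}p$. Also $\binom sr\ls(es/r)^r$, and $\sum_{r\ls\eta^2s}\binom sr\ls e^{\eta s}$. It follows that
\[
\sum_{1\ls r\ls\eta^2s}\binom srx_r\ls Cp^2\sum_{r\gr1}(C\eta)^r+Ce^{\eta s+Cd}\big((C\eta)^{\eta s}+e^{-2\tau s}\big)p^2\ls C\eta\,p^2,
\]
because $d\ls\eta^3s$ and $s\gr\eta^{-3}$.
\end{proof}

\subsection{Components of high degree}

These are controlled by the influence of a single vector, through the identity
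\begin{equation}\label{eq:influence}
\sum_{r=1}^sr\binom srx_r=s\,\|D_1^+Z\|_{L_2}^2=s\big(\E Z^2-\E(E_1Z)^2\big).
\end{equation}

\begin{proposition}\label{prop:high}
Under \eqref{eq:H} we have
\[
\E Z^2-\E(E_1Z)^2\ls\frac{Cd}s\,\E Z^2+e^{Cd}\Big(\frac1{2^s\omega}+e^{-s/20}\Big)p^2.
\]
\end{proposition}

\begin{proof}
Let $S_l'$ be a sum of $l$ copies of $X_1$ that is independent of $S_k$, and let $X,X'$ be two further independent copies. For $k+l=s-1$ put $w_k=2^{1-s}\binom{s-1}k$ and
\[
F_k(u,v)=\E\big(f(u+S_k+S_l')\,f(v+S_k-S_l')\big).
\]
This function is even and log-concave on $\R^{2n}$. Expand the squares, and let $k$ be the number of indices in $\{2,\ldots,s\}$ at which two sign vectors agree. We find that
\[
\E Z^2=\sum_kw_k\,\E\,\frac{F_k(X,X)+F_k(X,-X)}2\ls\sum_kw_kF_k(0,0),\qquad\E(E_1Z)^2=\sum_kw_k\,\E F_k(X,X').
\]
Define also
\[
T(k,l;\lambda)=\E\exp\big(-\lambda d\,(\|S_k+S_l'\|_K+\|S_k-S_l'\|_K)\big),
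\]
so that $F_k(0,0)=T(k,l;1)$. Since $\|a\|_K+\|b\|_K\ls\|a+b\|_K+\|a-b\|_K\ls2\|a\|_K+2\|b\|_K$, we have
\begin{equation}\label{eq:T}
\Lambda_k(2\lambda)\Lambda_l(2\lambda)\ls T(k,l;\lambda)\ls\Lambda_k(\lambda)\Lambda_l(\lambda).
\end{equation}

\smallskip
\noindent{\it Case 1: $k,l\gr s/5$.} We first bound the cost of two additional summands. Let $\lambda=k/(k+2)$ and apply Lemma~\ref{lem:OT} to the even log-concave function $a\mapsto\E f(a+S_l')f(a-S_l')$. This replaces $S_k$ by $\lambda S_{k+2}$. The function $b\mapsto\|a+b\|_K+\|a-b\|_K$ is even and convex, so it does not increase when $b$ is replaced by $\lambda b$. Hence $T(k,l;1)\ls T(k+2,l;\lambda)$. By H\"older's inequality, \eqref{eq:T} and \eqref{eq:apriori},
\[
T(k,l;1)\ls T(k+2,l;1)\Big(\frac{T(k+2,l;1/2)}{T(k+2,l;1)}\Big)^{2(1-\lambda)}\ls e^{Cd/s}\,T(k+2,l;1).
\]
In the same way $T(k,l;1)\ls e^{Cd/s}T(k,l+2;1)$.

The point $(X,X')$ is the midpoint of $(X+X',X+X')$ and $(X-X',X'-X)$. Let $\alpha$ and $\beta$ be the values of $F_k$ at these two points. Both are at most $F_k(0,0)$, so log-concavity gives
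\[
F_k(X,X')\gr\min\{\alpha,\beta\}\gr\alpha+\beta-F_k(0,0).
\]
Now $\E\alpha=T(k+2,l;1)$ and $\E\beta=T(k,l+2;1)$. Thus $\E F_k(X,X')\gr(1-Cd/s)F_k(0,0)$. Since $d/s$ is small,
\[
F_k(0,0)-\E F_k(X,X')\ls\frac{Cd}s\,\E F_k(X,X').
\]
The total contribution of these values of $k$ is at most $(Cd/s)\,\E(E_1Z)^2\ls(Cd/s)\,\E Z^2$.

\smallskip
\noindent{\it Case 2: $k<s/5$.} The case $l<s/5$ is symmetric. From \eqref{eq:T}, \eqref{eq:apriori} and the trivial bound $\Lambda_k(1)\ls1$,
\[
F_k(0,0)\ls e^{Cd}p^2\min\{1/\omega,(s/k)^d\}.
\]
Let $t=s/(20d)$ and $k_0=se^{-t}$. If $k\gr k_0$ then $(s/k)^d\ls e^{s/20}$, while $\sum_{k<s/5}w_k\ls e^{-s/8}$ by Hoeffding's inequality. These terms contribute at most $e^{Cd}e^{-s/20}p^2$. For the remaining ones we use
\[
\sum_{k<k_0}\binom sk\ls(es/k_0)^{k_0}=\exp\big(20d\,t(1+t)e^{-t}\big)\ls e^{20d}.
\]
They contribute at most $e^{Cd}p^2/(2^s\omega)$.
\end{proof}

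By \eqref{eq:influence}, the terms of \eqref{eq:variance} with $r>\eta^2s$ add up to at most $\eta^{-2}\big(\E Z^2-\E(E_1Z)^2\big)$. So Propositions~\ref{prop:low} and~\ref{prop:high} give
\[
\Var Z\ls C\eta\,\E Z^2+\eta^{-2}\frac{e^{Cd}}{2^s\omega}\,p^2.
\]
Since $\E Z^2=p^2+\Var Z$ and $\eta$ is small, we conclude that under \eqref{eq:H},
\begin{equation}\label{eq:second}
\Var Z\ls C\Big(\eta+\eta^{-2}\frac{e^{Cd}}{2^s\omega}\Big)p^2.
\end{equation}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{th:count}]
Denote the given body by $K_0$, so that $\mu_s(K_0)\gr2^{-s}$. The statement does not change if the same invertible linear map is applied to $\mu$ and $K_0$. We may therefore assume that $\mu$ is isotropic. Let $\eta=c\delta$, where $c$ is a small absolute constant, and let $J=\lceil8\eta^{-3}\rceil$.

Suppose first that $s\ls2J$. By Jensen's inequality and \eqref{eq:mean}, $\E\|X_1\|_{K_0}\ls\E\|S_s\|_{K_0}\ls C2^s$. So with probability at least $1-\delta$ every signed sum has norm at most $Cs2^s/\delta\ls\exp(C/\delta^3)$, and we are done.

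Now let $s>2J$. Put
\[
K=16^JK_0,\qquad\omega=\mu_s(K),\qquad\sigma=\log\big(\omega/\mu_s(K_0)\big),\qquad\gamma=\log(2^s\omega).
\]
Then $0\ls\sigma\ls\gamma\ls s\log2$. We also have $\gamma\gr J$. This follows from \eqref{eq:latala} if $\omega\ls1/2$, and from $s>2J$ otherwise.

There is $0\ls i<J$ with $\mu_s(16^{i+1}K_0)\ls e^{\sigma/J}\mu_s(16^iK_0)$. Lemma~\ref{lem:growth}, applied to $16^iK_0$, shows that
\[
\mu_s(2^{j+1}K)\ls e^{5\sigma/J}\mu_s(2^jK),\qquad j\gr0.
\]
Let $d=\max\{1,8\sigma/J\}$. Then $d\ls8\gamma/J\ls\eta^3s$, and \eqref{eq:H} holds. Moreover, $e^{Cd}/(2^s\omega)\ls e^{-\gamma/2}\ls\eta^3$. Thus \eqref{eq:second} gives $\Var Z\ls C\eta p^2$, and $Z\gr p/2$ with probability at least $1-C\eta$.

Let $R=8+2\log(1/\eta)$, and let $Z'$ be the part of $Z$ that comes from the sign vectors with $\|S_\epsilon\|_K>R$. By \eqref{eq:apriori},
\[
\E Z'\ls e^{-dR/2}\Lambda_s(1/2)\ls e^{-dR/2}(16e)^dp\ls\eta p.
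\]
Hence $Z-Z'\gr p/4$ with probability at least $1-C\eta\gr1-\delta$. Since $f\ls1$, on this event the number of $\epsilon\in E_2^s$ with $S_\epsilon\in RK$ is at least
\[
2^{s-2}p\gr2^{s-2}e^{-d}\omega=2^{s-2}e^{\sigma-d}\mu_s(K_0)\gr2^{s-4}\mu_s(K_0).
\]
Finally, $RK=16^JRK_0$ and $16^JR\ls\exp(C/\delta^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:count} to the body $r_s(\mu,K)K$, with $\delta/2$ in place of $\delta$. The number of balanced sums is then a positive integer, which gives the upper bound. The lower bound is \eqref{eq:lower}.
\end{proof}

\section{Applications to vector balancing problems}

Theorem~\ref{th:main} reduces the balancing problem to a small ball estimate for a single sum. To evaluate the latter in the isotropic position we use two known results. The first is the slicing theorem of Klartag and Lehec \cite{KL}: the density of an isotropic log-concave measure on $\R^n$ is at most $C^n$, and in particular $L_K\approx1$ for every convex body $K$. The second is a covering estimate \cite[Corollary~6.4]{Bra}: if $K$ is isotropic, then
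\begin{equation}\label{eq:cover}
\log N(\sqrt nB_2^n,CtK)\ls Cn\,\frac{\log(1+t)}{t^2},\qquad t\gr1,
\end{equation}
where $N(A,B)$ is the least number of translates of $B$ that cover $A$.

\begin{proof}[Proof of Theorem~\ref{th:universal}]
Let $\mu$ and $K$ be isotropic. The vector $S_s/\sqrt s$ is isotropic and log-concave, so $\mu_s(rK)\ls(Cr/\sqrt s)^n$ for all $r>0$. This gives $r_s(\mu,K)\gr c\sqrt s\,2^{-s/n}$.

For the reverse inequality, note that $|S_s|\ls2\sqrt{sn}$ with probability at least $3/4$. By \eqref{eq:cover} there is an absolute constant $C_0$ such that $2\sqrt nB_2^n$ is covered by at most $(3/2)^n$ translates of $C_0K$. Anderson's inequality now shows that
\[
\mu_s(C_0\sqrt s\,K)\gr\tfrac34\big(\tfrac23\big)^n\gr2^{-n}.
\]
The density of $\mu_s$ decreases along rays from the origin, so $\mu_s(\lambda A)\gr\lambda^n\mu_s(A)$ for $0<\lambda\ls1$. Taking $\lambda=2^{1-s/n}$ we obtain $r_s(\mu,K)\ls2C_0\sqrt s\,2^{-s/n}$.

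The parameter $\beta^{(R)}_{\delta,s}(K,K)$ is invariant under invertible linear maps, so we may assume that $K$ is isotropic. The uniform measure on $K/L_K$ is then isotropic, and $L_K\approx1$. The first assertion follows from Theorem~\ref{th:main} and \eqref{eq:lower}.
\end{proof}

\begin{remark}\rm
The unit ball of $\ell_q^n$ and the unit ball of the operator norm on $k\times k$ real matrices are multiples of isotropic bodies. Their volumes are of order $n^{-1/q}$ and $k^{-1/2}$ per dimension. Hence, for every even isotropic log-concave distribution, the median of the smallest signed sum is of order
\[
n^{1/q}\sqrt s\,2^{-s/n}\quad\hbox{in }\ell_q^n\quad(s\gr n),\qquad\sqrt{sk}\,2^{-s/k^2}\quad\hbox{in the operator norm}\quad(s\gr k^2).
\]
This gives the order found in \cite{TMR} for the $\ell_\infty$-norm, now for vectors with dependent coordinates and in the whole range $s\gr n$.
\end{remark}

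\begin{remark}\rm
For $s<n$ the answer may depend on $\mu$, and Theorem~\ref{th:main} still determines it. For example, suppose that the coordinates of $X_j$ are independent copies of a symmetric log-concave variable $\zeta$. Then, for all $n$ and $s$, the median of the smallest signed sum in $\ell_\infty^n$ is equivalent to the solution $r$ of
\[
\PP(|\zeta_1+\cdots+\zeta_s|\ls r)=2^{-s/n}.
\]
When $s$ is fixed and $n\to\infty$, this stays bounded for the uniform distribution on an interval and grows like $\log n$ for the two-sided exponential distribution.
\end{remark}

\begin{remark}\rm
The function $C(\delta)=\exp(C/\delta^3)$ is what the second moment argument gives, and we do not expect it to be optimal. In particular, the argument determines all fixed quantiles of $\disc_s(\mu,K)$ but does not bound its expectation. It also gives no efficient way of finding the signs.
\end{remark}

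\footnotesize
\bigskip

\noindent{\bf Keywords:} convex bodies, log-concave measures, vector balancing, small ball probabilities, second moment method.

\noindent{\bf 2020 MSC:} Primary 52A23; Secondary 46B06, 60D05, 11K38.

\end{document}
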